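\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\bsm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ol}{\overline}
\newcommand{\La}{\Lambda}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Unknotting orientable surfaces with the Euclidean algorithm}
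\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given that locally flat orientable surfaces in the $4$-sphere with knot group~$\Z$ are unknotted, together with the corresponding uniqueness statement for surfaces in~$D^4$ bounding a knot of Alexander polynomial one.
In genus one and two these are recent theorems of Conway.
As in that work, the classification theorem of Conway and Powell turns the problem into one about hermitian matrices over~$\Z[t^{\pm 1}]$.
We solve the matrix problem in all genera at once: a dimension count solves it over~$\Q[t^{\pm 1}]$, and the Euclidean algorithm modulo~$p$ removes the denominators one prime at a time.
Neither cancellation theorems nor a local-to-global argument are needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{knot group} of a surface~$F\subset S^4$ is the fundamental group of its complement.
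A closed orientable surface is \emph{unknotted} if it is isotopic to the boundary of a standard handlebody, in which case its knot group is~$\Z$.
The topological unknotting conjecture for orientable surfaces is the converse statement.
Throughout, surfaces are compact, connected, orientable and locally flat, and isotopies are topological and ambient.

The conjecture is now a theorem, whose proof depends on the genus~$g$.
The case of spheres is due to Freedman and Quinn~\cite[Theorem~11.7A]{FQ}.
Conway and Powell~\cite{CP} settled the case~$g\geq 3$ by combining a classification of surfaces with knot group~$\Z$, a stabilisation theorem of Baykur and Sunukjian~\cite{BS}, and a cancellation theorem of Bass~\cite{Bass}.
(See~\cite[Section~1.1]{CP} for a discussion of an earlier approach of Hillman and Kawauchi~\cite{HK}.)
The two remaining genera were recently settled by Conway~\cite{Conway}.
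For~$g=2$, he uses a sharper form of Bass's theorem.
For~$g=1$, he solves a matrix equation at each maximal ideal of~$\Z[t+t^{-1}]$, in four separate cases, and then assembles a global solution using the freeness of certain projective modules.

\medbreak

The purpose of this article is to replace these three treatments of positive genus by one elementary argument.
We obtain the following results, which are~\cite[Theorems~1.1--1.3]{Conway}.

\begin{theorem}
\label{thm:S4}
For every~$g\geq 0$, a closed genus~$g$ surface in~$S^4$ is unknotted precisely when it has knot group~$\Z$.
\end{theorem}

\begin{theorem}
\label{thm:D4}
For every~$g\geq 0$, a knot~$K\subset S^3$ with Alexander polynomial one bounds at most one genus~$g$ surface in~$D^4$ with knot group~$\Z$, up to isotopy rel.\ boundary.
\end{theorem}

The case of discs in Theorem~\ref{thm:D4} goes back to~\cite{CPDiscs}, and the case~$g\geq 3$ to~\cite{CP}.

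\subsection{Proof outline}
\label{sub:outline}

Let~$\La:=\Z[t^{\pm 1}]$, with the involution~$\ol{t}=t^{-1}$.
If an oriented surface~$F$ has knot group~$\Z$ and exterior~$W_F$, then~$H_2(W_F;\La)$ carries the hermitian \emph{equivariant intersection form}~$\lambda_F$.
Our topological input is the following, which is also the starting point of~\cite{Conway}.

\begin{theorem}[Conway--Powell~\cite{CP}]
\label{thm:CP}
Let~$F,F'$ be oriented genus~$g$ surfaces with knot group~$\Z$.
Assume that either both are closed surfaces in~$S^4$, or both are properly embedded in~$D^4$ with the same oriented boundary~$K$, a knot with Alexander polynomial one.
\begin{enumerate}
\item The module~$H_2(W_F;\La)$ is free of rank~$2g$, and a matrix for~$\lambda_F$ presents~$(\La/(t-1))^{2g}$.
\item If~$\lambda_F\cong\lambda_{F'}$, then~$F$ and~$F'$ are isotopic (rel.\ boundary in the case of~$D^4$).
\end{enumerate}
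\end{theorem}

Part~(1) is a homology computation~\cite[Lemmas~3.2 and~5.5]{CP}: by duality and the exact sequence of the pair, $\lambda_F$ presents~$H_1(\partial W_F;\La)$, and this is~$H_1(F\times\R)\cong\Z^{2g}$ with~$t$ acting trivially.
Part~(2) is~\cite[Theorems~1.3 and~1.4]{CP}.
The side conditions in those theorems concern~$H_2(S^4)$ and the Alexander module of~$K$, both of which vanish; see~\cite[Section~1.4]{CP}.

What remains is to determine~$\lambda_F$, and this is where the genus restrictions in~\cite{CP} and the work in~\cite{Conway} arise.
Set
\[
H:=\begin{pmatrix}0&t-1\\ t^{-1}-1&0\end{pmatrix}.
\]
Our main algebraic result reads as follows.

\begin{theorem}
\label{thm:main}
Let~$g\geq 0$.
Every hermitian matrix of size~$2g$ over~$\La$ that presents~$(\La/(t-1))^{2g}$ is congruent over~$\La$ to~$H^{\oplus g}$.
\end{theorem}

For~$g=1$, this is~\cite[Theorem~1.7]{Conway}.
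The statement for general~$g$ is considered in~\cite[Remark~1.8]{Conway}, which explains why the method used there is confined to~$g=1$.

\begin{proof}[Proof of Theorems~\ref{thm:S4} and~\ref{thm:D4} assuming Theorem~\ref{thm:main}]
Let~$F,F'$ be as in Theorem~\ref{thm:CP}.
By part~(1) of that theorem and Theorem~\ref{thm:main}, both~$\lambda_F$ and~$\lambda_{F'}$ are represented by~$H^{\oplus g}$.
Part~(2) therefore shows that~$F$ and~$F'$ are isotopic, rel.\ boundary in the case of~$D^4$.
This proves Theorem~\ref{thm:D4}.
For Theorem~\ref{thm:S4}, take~$F'$ to be the unknotted surface of genus~$g$, which has knot group~$\Z$.
\end{proof}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Write~$X^*:=\ol X^{\,T}$.
A matrix as in Theorem~\ref{thm:main} has the form~$(t-1)B$, where~$B$ is invertible and~$B^*=-tB$.
The theorem amounts to solving
\[
N B=X^*Y-t^{-1}Y^*X
\]
in~$g\times 2g$ matrices~$X,Y$ over~$\La$, with~$N=1$.
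We do this in two steps.
\begin{enumerate}
\item There is a solution for \emph{some} integer~$N\geq 1$.
Indeed, counting dimensions produces an isotropic vector for~$B$, and over the principal ideal domain~$\Q[t^{\pm1}]$ one can then split off hyperbolic planes.
\item If a prime~$p$ divides~$N$, then the right hand side vanishes modulo~$p$.
The Euclidean algorithm in~$\F_p[t^{\pm 1}]$ provides row operations that preserve the right hand side and make~$Y$ divisible by~$p$.
Dividing~$Y$ by~$p$ replaces~$N$ by~$N/p$.
\end{enumerate}

\begin{remark}
\label{rem:credit}
The ingredients have well-known antecedents.
The passage to~$(-t)$-hermitian forms comes from~\cite[Section~7]{CP}, and the observation that it suffices to prescribe the presented module is from~\cite{Conway}.
The first step is of a classical kind: compare Harder's theorem on symmetric forms over~$k[t]$ (see~\cite[Chapter~VII]{Lam}) and the work of Djokovi\'c~\cite{Djokovic}.
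The second step adapts Seshadri's method~\cite{Seshadri} for proving that finitely generated projective modules over a polynomial ring in one variable over a principal ideal domain are free.
There too, one clears denominators by lifting elementary operations from the reduction modulo a prime.
Our operations are the usual elementary unitary ones; see e.g.~\cite{Bass}.
What makes the method work here is a parity phenomenon special to the twist by~$-t$; see Lemma~\ref{lem:Euclid}.
None of the results mentioned in this remark is used in the proof of Theorem~\ref{thm:main}.
\end{remark}

\subsection*{AI Disclosure}
The argument and the text of this article were produced by an AI model.

\subsection*{Organisation}
Section~\ref{sec:setup} reduces Theorem~\ref{thm:main} to the equation displayed above.
Section~\ref{sec:rational} solves this equation with rational coefficients, and Section~\ref{sec:integral} removes the denominators.

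\subsection*{Conventions}
For~$k=\Z,\Q$ or~$\F_p$, the involution on~$k[t^{\pm1}]$ fixes~$k$ and inverts~$t$.
Two square matrices~$A,A'$ over this ring are \emph{congruent} if~$A=M^*A'M$ for an invertible matrix~$M$.
A size~$n$ matrix~$A$ over~$\La$ \emph{presents} the module~$\La^n/A\La^n$.

\section{Set-up and reformulation}
\label{sec:setup}

In this section we restate Theorem~\ref{thm:main} as an equation (Theorem~\ref{thm:equation}).
We start by removing the factor~$t-1$.

\begin{lemma}
\label{lem:divide}
If a hermitian matrix~$A$ of size~$2g$ presents~$(\La/(t-1))^{2g}$, then~$A=(t-1)B$ for some~$B\in\GL_{2g}(\La)$ with~$B^*=-tB$.
\end{lemma}
\begin{proof}
Since~$t-1$ annihilates the cokernel of~$A$, there is a natural surjection
\[
\La^{2g}/(t-1)\La^{2g}\longrightarrow\La^{2g}/A\La^{2g}.
\]
Both sides are free abelian of rank~$2g$, so it is bijective, and~$A\La^{2g}=(t-1)\La^{2g}$.
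Thus~$A=(t-1)B$ with~$B$ surjective, hence invertible.
Finally,~$A^*=A$ says that~$(t^{-1}-1)B^*=(t-1)B$, that is,~$B^*=-tB$.
\end{proof}

\begin{notation}
\label{not:bracket}
Put~$J:=\bsm 0&1\\-t^{-1}&0\esm$, so that~$H=(t-1)J$.
For two~$g\times n$ matrices~$X,Y$ with rows~$x_1,\dots,x_g$ and~$y_1,\dots,y_g$, define the~$n\times n$ matrix
\[
[X,Y]:=X^*Y-t^{-1}Y^*X=\sum_{i=1}^g\bigl(x_i^*y_i-t^{-1}y_i^*x_i\bigr).
\]
If~$M$ is the matrix with rows~$x_1,y_1,\dots,x_g,y_g$, in this order, then
\begin{equation}
\label{eq:bracket}
[X,Y]=M^*J^{\oplus g}M.
\end{equation}
\end{notation}

\begin{theorem}
\label{thm:equation}
If~$B\in\GL_{2g}(\La)$ satisfies~$B^*=-tB$, then~$B=[X,Y]$ for some~$g\times 2g$ matrices~$X,Y$ over~$\La$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:equation}]
Write the given matrix as~$A=(t-1)B$ using Lemma~\ref{lem:divide}.
By Theorem~\ref{thm:equation} and~\eqref{eq:bracket}, we have~$B=M^*J^{\oplus g}M$ for a square matrix~$M$ over~$\La$.
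As~$\det(M)$ divides the unit~$\det(B)$, the matrix~$M$ is invertible.
Multiplying by~$t-1$ gives~$A=M^*H^{\oplus g}M$.
\end{proof}

\section{The rational version of Theorem~\ref{thm:equation}}
\label{sec:rational}

This section takes place over the principal ideal domain~$\La_\Q:=\Q[t^{\pm 1}]$.
We first find an isotropic vector.

\begin{lemma}
\label{lem:isotropic}
If~$g\geq 1$ and~$B\in\GL_{2g}(\La_\Q)$ satisfies~$B^*=-tB$, then~$v^*Bv=0$ for some nonzero~$v\in\La_\Q^{2g}$.
\end{lemma}
\begin{proof}
The unit~$\det(B)$ is a monomial, and~$\ol{\det(B)}=t^{2g}\det(B)$, so~$\det(B)=ct^{-g}$ with~$c\in\Q^\times$.
Choose~$d\geq 0$ such that~$C:=t^dB^{-1}$ has entries in~$\Q[t]$.
By the Smith normal form,
\[
\dim_\Q\bigl(\Q[t]^{2g}/C\,\Q[t]^{2g}\bigr)=\deg\det(C)=2gd+g.
\]
The vectors in~$\Q[t]^{2g}$ whose entries have degree at most~$d$ form a space of the larger dimension~$2gd+2g$.
Some nonzero vector in this space is therefore of the form~$Cw$ with~$w\in\Q[t]^{2g}$.

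Set~$v:=t^{-d}Cw$, so that~$v\in\Q[t^{-1}]^{2g}$ and~$Bv=w$.
Then~$z:=v^*Bv=v^*w$ lies in~$\Q[t]$.
On the other hand,~$B^*=-tB$ gives~$\ol z=-tz$.
Hence~$\ol z\in\Q[t^{-1}]\cap t\,\Q[t]=0$.
\end{proof}

\begin{proposition}
\label{prop:rational}
Every~$B\in\GL_{2g}(\La_\Q)$ with~$B^*=-tB$ is congruent over~$\La_\Q$ to~$J^{\oplus g}$.
\end{proposition}
\begin{proof}
We use induction on~$g$, the case~$g=0$ being trivial.
Write~$\langle v,w\rangle:=v^*Bw$, and note that~$\ol{\langle v,w\rangle}=-t\langle w,v\rangle$.
Take~$v$ from Lemma~\ref{lem:isotropic} and divide it by the greatest common divisor of its entries.
We still have~$\langle v,v\rangle=0$, and the entries of~$v$ now generate~$\La_\Q$.
Since~$B$ is invertible, there is a~$w$ with~$\langle v,w\rangle=1$, and so~$\langle w,v\rangle=-t^{-1}$.

Put~$z:=\langle w,w\rangle$ and~$s:=tz/2$.
From~$\ol z=-tz$ we get~$\ol s=-z/2$, whence
\[
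\langle w+sv,\,w+sv\rangle=z+\ol s-t^{-1}s=0.
\]
Thus~$v$ and~$w+sv$ have Gram matrix~$J$.
Because~$J$ is invertible,~$\La_\Q^{2g}$ is the direct sum of their span and its orthogonal complement, and the latter is free of rank~$2g-2$.
So~$B$ is congruent to~$J\oplus B'$, where~$B'$ is invertible and~$(B')^*=-tB'$.
Apply the induction hypothesis to~$B'$.
\end{proof}

\section{Conclusion of the proof: the rational to integral step}
\label{sec:integral}

We now remove the denominators from the solution provided by Proposition~\ref{prop:rational}.
The tool is the following list of row operations.

\begin{construction}
\label{cons:moves}
Let~$k$ be~$\Z$ or~$\F_p$, and let~$X,Y$ be~$g\times n$ matrices over~$k[t^{\pm1}]$ with rows~$x_i,y_i$.
A \emph{move} on~$(X,Y)$ is one of the following substitutions, all other rows being left alone:
\begin{enumerate}
\item[(M1)] $(y_i,\,x_j)\mapsto(y_i+ry_j,\ x_j-\ol r x_i)$, where~$i\neq j$ and~$r\in k[t^{\pm1}]$;
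\item[(M2)] $x_i\mapsto x_i+ry_i$, where~$r=c\,(t^m+t^{1-m})$ with~$c\in k$ and~$m\in\Z$;
\item[(M3)] $(x_i,\,y_i)\mapsto(-ty_i,\ x_i)$.
\end{enumerate}
Moves are invertible row operations, and they preserve~$[X,Y]$.
Indeed, (M1) changes~$X^*Y$ by~$rx_i^*y_j-rx_i^*y_j=0$, and so it also preserves~$Y^*X=(X^*Y)^*$.
Next, (M2) changes~$[X,Y]$ by~$(\ol r-t^{-1}r)\,y_i^*y_i$, which is zero because~$\ol r=t^{-1}r$.
Finally, (M3) interchanges the two terms~$x_i^*y_i$ and~$-t^{-1}y_i^*x_i$.
Every move over~$\F_p[t^{\pm1}]$ is the reduction of a move over~$\La$: lift the coefficients of~$r$ in (M1), or the constant~$c$ in (M2), to~$\Z$.
\end{construction}

We begin with the case of~$1\times1$ matrices.
For a nonzero Laurent polynomial~$a$, let~$\deg a$ and~$\ord a$ be its highest and lowest exponents, and let~$\spn a:=\deg a-\ord a$.

\begin{lemma}
\label{lem:Euclid}
If~$a,b\in\F_p[t^{\pm1}]$ satisfy~$[a,b]=0$, then finitely many moves \textup{(M2)} and \textup{(M3)} take~$(a,b)$ to a pair whose second entry is zero.
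\end{lemma}
\begin{proof}
If~$b=0$ we are done, and if~$a=0$ we apply (M3).
Suppose that both are nonzero.
Applying (M3) if necessary, assume that~$\spn a\geq\spn b$, and put~$m:=\deg a-\deg b$.
The hypothesis reads~$t\,\ol a\,b=a\,\ol b$, and comparing highest exponents gives~$1-\ord a+\deg b=\deg a-\ord b$.
Therefore
\[
\deg a=\deg b+m,\qquad \ord a=\ord b+1-m.
\]
In particular,~$\spn a-\spn b=2m-1$ is odd, and~$m\geq 1$.
Since~$m>1-m$, the polynomial~$(t^m+t^{1-m})\,b$ has the same highest and lowest exponents as~$a$.
A move (M2) that cancels the leading term of~$a$ thus either makes~$a$ zero or lowers~$\spn a+\spn b$.
As moves preserve the hypothesis, the lemma follows by induction on this sum.
\end{proof}

\begin{proposition}
\label{prop:modp}
If two~$g\times n$ matrices~$X,Y$ over~$\F_p[t^{\pm1}]$ satisfy~$[X,Y]=0$, then finitely many moves take~$(X,Y)$ to a pair whose second entry is zero.
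\end{proposition}
\begin{proof}
We use induction on~$g$.
There is nothing to prove if~$g=0$ or~$Y=0$.
Otherwise, fix an index~$\ell$ such that the~$\ell$-th columns~$a$ of~$X$ and~$b$ of~$Y$ are not both zero.
This property persists under moves, since they are invertible row operations.
The~$(\ell,\ell)$ entry and the~$\ell$-th row of the equation~$[X,Y]=0$ are, respectively,
\begin{equation}
\label{eq:rows}
\sum_{i=1}^g[a_i,b_i]=0
\qquad\text{and}\qquad
a^*Y=t^{-1}b^*X.
\end{equation}

The moves (M1) allow us to add any multiple of one entry of~$b$ to another.
The ordinary Euclidean algorithm in~$\F_p[t^{\pm1}]$ therefore arranges that~$b_2=\dots=b_g=0$.
The first equation in~\eqref{eq:rows} becomes~$[a_1,b_1]=0$, so by Lemma~\ref{lem:Euclid}, moves on the rows~$x_1,y_1$ achieve~$b=0$.
The moves (M1) preserve the condition~$b=0$, and they also allow us to add any multiple of one entry of~$a$ to another.
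We can thus further arrange that~$a_2=\dots=a_g=0$, and then~$a_1\neq0$.

The second equation in~\eqref{eq:rows} now reads~$\ol{a_1}\,y_1=0$, so the entire row~$y_1$ vanishes.
Consequently, the matrices~$X',Y'$ obtained by deleting the first rows of~$X,Y$ satisfy~$[X',Y']=[X,Y]=0$.
By induction, moves on the remaining rows make~$Y'$ zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
By Proposition~\ref{prop:rational} and~\eqref{eq:bracket}, we have~$B=[X_0,Y_0]$ for some~$g\times2g$ matrices~$X_0,Y_0$ over~$\La_\Q$.
If~$q\geq 1$ is a common denominator of their coefficients, then~$q^2B=[qX_0,qY_0]$.
Hence there is a least integer~$N\geq1$ such that
\[
NB=[X,Y]
\]
for some~$g\times 2g$ matrices~$X,Y$ over~$\La$.

Suppose that a prime~$p$ divides~$N$.
Then~$[X,Y]\equiv0\pmod p$.
Apply Proposition~\ref{prop:modp} to the reductions of~$X$ and~$Y$, and lift the resulting moves to~$\La$.
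This leaves~$[X,Y]$ unchanged and arranges that~$Y=pY'$ for a matrix~$Y'$ over~$\La$.
But then~$(N/p)B=[X,Y']$, contradicting the minimality of~$N$.
Therefore~$N=1$.
This proves Theorem~\ref{thm:equation}, and with it Theorems~\ref{thm:main},~\ref{thm:S4} and~\ref{thm:D4}.
\end{proof}

\end{document}
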